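\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PD}{\mathcal{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\arc}{\mathscr{L}_{\infty}}
\newcommand{\mds}{\mathcal{C}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\leqmds}{\leq_{\mathrm{mds}}}
\newcommand{\leqE}{\leq_{\E}}
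\newcommand{\acc}[2]{\langle #1,#2\rangle}
\newcommand{\dbr}[1]{[[#1]]}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\DV}{DV}

\begin{document}

\title[The Nash problem in complexity one: a short proof]
{A short solution of the Nash problem for non-rational varieties
with a torus action of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourqui, Langlois and Mourtada determined the Nash order on the
equivariant valuations of a non-rational normal variety with a torus
action of complexity one, and proved that the Nash map of such a variety
is bijective. We give simpler proofs of both theorems. For the first, the
curve selection lemma and the lifting of wedges are replaced by a
computation with a regular differential form. For the second, the
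construction of compatible subdivisions of the Cayley cones is replaced by
the choice of one smooth cone. The toric case of the two theorems is not
assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an algebraic variety in characteristic zero. Nash \cite{Nash}
attached to each irreducible family of arcs through the singular locus of
$X$ a divisorial valuation which shows up on every resolution of $X$, and
asked whether all such \emph{essential} valuations are obtained in this
way. This is the classical Nash problem. The answer is yes for toric
varieties \cite{IK} and for surfaces \cite{FP}, and no in general from
dimension three on \cite{IK,dF,JK}. The generalized Nash problem is to
decide, for two divisorial valuations $\nu_1$ and $\nu_2$, whether the arcs
of order $\nu_2$ are limits of arcs of order $\nu_1$. This relation, written
$\nu_1\leqmds\nu_2$, is the \emph{Nash order}. For toric valuations it was
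determined by Ishii \cite{Ish04,Ish08}.

\subsection{The two Nash problems in complexity one}
In \cite[Theorems 1.1 and 1.2]{BLM}, Bourqui, Langlois and Mourtada solved
both problems for a large class of varieties with a torus action of
complexity one. The purpose of this paper is to give short proofs of their
two theorems. The terminology is recalled in Sections \ref{sec:val} and
\ref{sec:torus}.

Let $\E$ be a divisorial fan over a smooth projective curve $Y$, and let
$X=X(\E)$ be the corresponding normal variety. We make the following
assumption, which covers the non-rational case and the toroidal case:
\begin{equation}\tag{H}\label{H}
\text{$Y$ has positive genus, or every $\PD\in\E$ has affine locus.}
\end{equation}

\begin{theorem}[\cite{BLM}]\label{theo:order}
Assume \eqref{H}. On the equivariant divisorial valuations of $X$, the Nash
order is the hypercombinatorial order. That is, $\nu_1\leqmds\nu_2$ if and
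only if there are $\PD\in\E$ and $y\in Y$ such that the Cayley cone
$C_y(\PD)$ contains $\nu_1$, $\nu_2$ and $\nu_2-\nu_1$.
\end{theorem}

\begin{theorem}[\cite{BLM}]\label{theo:nash}
Assume \eqref{H}. Then every essential valuation of $X$ is a Nash
valuation, so that the Nash map of $X$ is bijective.
\end{theorem}

\subsection{Strategy of proof and relation to earlier work}
The only earlier proofs known to us are those of \cite{BLM}. There, Theorem
\ref{theo:order} is obtained by transporting Ishii's toric theorem along
\'etale charts, and then along the toroidification of $X$. Both steps rest
on Reguera's curve selection lemma \cite{Reg} and on the finiteness
properties of stable points of arc spaces. The second step also requires a
lifting theorem for wedges, modelled on \cite{LR}.

We keep the observation of \cite[\S 5.1]{BLM} that the hypercombinatorial
order amounts to two families of inequalities, one for functions on $X$ and
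one for functions on $Y$. The first family is the usual semicontinuity of
the order along arcs. We prove the second directly (Proposition
\ref{prop:semicont}): along a family of arcs, a regular $1$-form on $Y$
pulls back to a form without poles, and integrating it term by term shows
that the local functions on $Y$ have no poles either. The converse
implication comes from one explicit deformation of an arc.

For Theorem \ref{theo:nash}, the authors of \cite{BLM} compute the singular
locus by means of Luna's slice theorem. They then refine the toric
construction of \cite{IK} through an analysis in three cases, and extend
the resulting subdivision compatibly to all Cayley cones
\cite[\S 4]{BLM}. We need neither a description of the singular locus nor
any subdivision. A single smooth affine chart suffices to show that a
valuation is not essential (Lemma \ref{lemm:completion}), and the cone of
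this chart is found by minimizing a multiplicity (Lemma \ref{lemm:cone}).
Apart from the basic facts about arcs and torus actions recalled below, we
quote three classical theorems: Hironaka's resolution, Nagata's
compactification, and Weil's extension theorem.

Several ideas are borrowed. The deformation is a variant of the one in
\cite[Proposition 4.8]{Ish04}. Reducing to complete valuation rings of rank
one is a standard device (see for instance \cite{BM}), and what remains of
Proposition \ref{prop:semicont} after this reduction is a form of the known
rigidity of maps from a non-archimedean disc to a curve of positive genus
(compare \cite[\S 4.5]{Ber}). The idea of placing a non-minimal vector
inside a smooth cone comes from \cite{BGS} and \cite[Lemma 3.15]{IK}. The
\'etale charts, also used in \cite{BLM}, and the descent on the
multiplicity go back to \cite{KKMS}.

\subsection{Organization of the paper}
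Sections \ref{sec:val} and \ref{sec:torus} give the background on arcs and
on torus actions, and introduce the charts. Section \ref{sec:res} locates
the essential valuations. Section \ref{sec:order} computes the Nash order
and completes the proofs. Theorem \ref{theo:order} depends neither on the
charts nor on Section \ref{sec:res}.

\subsection{General notation}
The base field $k$ is algebraically closed of characteristic zero.
Varieties are integral and separated. We write $X^{\sm}$ and $X^{\sing}$
for the smooth and singular loci of a variety $X$. Cones are rational and
polyhedral. A cone is \emph{smooth} if it is generated by part of a basis
of the lattice. For elementary toric geometry we refer to \cite{CLS}.

\section{Essential valuations, arcs and Nash valuations}\label{sec:val}

In this section $X$ is an arbitrary variety.

\subsection{Essential valuations}
Valuations of $k(X)$ are $\bZ$-valued and trivial on $k$, and their centers
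are scheme-theoretic points. A valuation is \emph{divisorial} if it equals
$\ell\cdot\ord_E$, with $\ell\geq0$ an integer and $E$ a prime divisor on a
normal birational model of $X$. Let $\DV(X)$ be the set of divisorial
valuations having a center on $X$, and $\DV(X)^{\sing}$ the subset of those
whose center lies in $X^{\sing}$.

A \emph{resolution} of $X$ is a proper birational morphism $Z\to X$ from a
smooth variety which is an isomorphism over $X^{\sm}$. Its exceptional
locus is the preimage of $X^{\sing}$. The resolution is \emph{divisorial}
if this locus has pure codimension one. Every variety has a divisorial
resolution \cite{Hir}. A valuation $\ord_E\in\DV(X)$ is \emph{essential} if
its center on every resolution is the generic point of an irreducible
component of the exceptional locus.

\begin{lemma}\label{lemm:invariant}
If a torus $\TT$ acts on $X$, then every essential valuation of $X$ is
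equivariant, that is, fixed by $\TT(k)$.
\end{lemma}

\begin{proof}
A divisorial resolution shows that there are finitely many essential
valuations. They are permuted by $\TT(k)$, and a divisible group acts
trivially on a finite set.
\end{proof}

\subsection{Arcs and the Nash order}\label{subsec:arcs}
Let $\arc(X)$ be the arc scheme of $X$. If $X$ is affine and $R$ is a
$k$-algebra, the $R$-points of $\arc(X)$ are the $k$-algebra morphisms
$k[X]\to R\dbr{t}$. A point $\alpha\in\arc(X)$ with residue field $K$ thus
gives a morphism $\alpha^*\colon k[X]\to K\dbr{t}$. The arc $\alpha$ is
\emph{fat} if $\alpha^*$ is injective, and its \emph{order} is then the
valuation $\ord_\alpha=\ord_t\circ\,\alpha^*$, whose center is the origin
of $\alpha$. For general $X$ one works in an affine neighborhood of the
origin.

For $\nu\in\DV(X)$, the \emph{maximal divisorial set} $\mds_X(\nu)$ is the
closure of the set of fat arcs of order $\nu$. By definition,
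$\nu_1\leqmds\nu_2$ means that $\mds_X(\nu_2)\subset\mds_X(\nu_1)$. The
\emph{Nash valuations} are the minimal elements of $\DV(X)^{\sing}$ for
this order. We use two standard facts.
\begin{itemize}
\item[(A)] The set $\mds_X(\nu)$ is irreducible, and its generic point is a
fat arc of order $\nu$ \cite{Ish08}.
\item[(B)] Each irreducible component of the set of arcs with origin in
$X^{\sing}$ equals $\mds_X(\mu)$ for an essential valuation $\mu$
(\cite{Nash}; see \cite[Lemma 2.12 and Theorem 2.15]{IK}). Hence Nash
valuations are essential, and for each $\nu\in\DV(X)^{\sing}$ there is a
Nash valuation $\mu\leqmds\nu$.
\end{itemize}

\section{Torus actions of complexity one}\label{sec:torus}

\subsection{Polyhedral divisors and divisorial fans}
We recall the part of \cite{AH,AHS} that we need. Let $M$ and $N$ be dual
lattices, $\TT=\Spec k[M]$, and $Y$ a smooth projective curve. A polyhedral
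divisor $\PD$ has a strictly convex tail cone $\sigma\subset N_\bQ$. It
assigns to each closed point $y\in Y$ a set $\PD_y\subset N_\bQ$, which is
empty or a polyhedron with recession cone $\sigma$, and equals $\sigma$ for
almost all $y$. Its \emph{locus} $\Loc(\PD)$ is the open subset of $Y$ where
$\PD_y\neq\varnothing$. For $m\in\sigma^\vee$ put
\[
\PD_y(m)=\min\acc{m}{\PD_y},\qquad
\PD(m)=\sum_{y\in\Loc(\PD)}\PD_y(m)\cdot[y].
\]
One calls $\PD$ a \emph{$p$-divisor} if $\PD(m)$ is semiample on
$\Loc(\PD)$ for all $m\in\sigma^\vee$, and big for $m$ in the interior of
$\sigma^\vee$. In that case
\[
A(\PD)=\bigoplus_{m\in\sigma^\vee\cap M}
H^0\bigl(\Loc(\PD),\lfloor\PD(m)\rfloor\bigr)\,\chi^m\ \subset\ k(Y)[M]
\]
is the algebra of a normal affine $\TT$-variety $X(\PD)$ with function
field $\Frac k(Y)[M]$. The functions $f\chi^m$ with $f\in k(Y)^\times$ are
called \emph{homogeneous}.

A divisorial fan $\E$ is a finite set of $p$-divisors subject to gluing
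conditions. We only use that the $X(\PD)$, for $\PD\in\E$, form an open
cover of the normal $\TT$-variety $X=X(\E)$.

\subsection{Equivariant valuations and Cayley cones}
For $y\in Y$, $a\in N$ and $b\in\bZ_{\geq0}$, let $[y,a,b]$ be the valuation
of $k(X)$ given by
\begin{equation}\label{eq:val}
\sum_m f_m\chi^m\longmapsto
\min_{f_m\neq0}\bigl(\acc{m}{a}+b\ord_y f_m\bigr).
\end{equation}
These are exactly the equivariant divisorial valuations of $k(X)$
(\cite[\S 2]{Tim08}, \cite[Proposition 19.8]{Tim11}). Those with a given
$y$ are the integral points of the \emph{page} of $y$. We identify them with
the vectors $(a,b)$ of the lattice $\Lambda=N\oplus\bZ$, and sums and
differences are taken in $\Lambda$. The value of $[y,a,b]$ on a homogeneous
function is linear in $(a,b)$. The valuation $[y,a,0]$ does not depend on
$y$, so it belongs to every page.

The \emph{Cayley cone} $C_y(\PD)\subset\Lambda_\bQ$ is the strictly convex
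cone generated by $\sigma\times\{0\}$ and $\PD_y\times\{1\}$. We regard it
as lying in the page of $y$. Its intersection with $\{b=0\}$ is
$\sigma\times\{0\}$.

\begin{lemma}\label{lemm:cayley}
The valuation $[y,a,b]$ has a center on $X(\PD)$, that is, it is
nonnegative on the homogeneous elements of $A(\PD)$, if and only if
$(a,b)\in C_y(\PD)$.
\end{lemma}

\begin{proof}
Suppose that $y\in\Loc(\PD)$. Then
\[
C_y(\PD)^\vee=\{(m,j):\ m\in\sigma^\vee,\ j\geq-\PD_y(m)\}.
\]
This cone contains $(m,\ord_yf)$ for every homogeneous
$f\chi^m\in A(\PD)$. By semiampleness, each $(m,-\PD_y(m))$ has a positive
multiple of this form. So these vectors and $(0,1)$ generate
$C_y(\PD)^\vee$. As $b\geq0$, the claim follows by duality.

If $y\notin\Loc(\PD)$, then $A(\PD)$ contains a function on $Y$ with a pole
at $y$. Both conditions then force $b=0$, and we may replace $y$ by a point
of $\Loc(\PD)$.
\end{proof}

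\subsection{The chart attached to a cone}\label{subsec:charts}
Fix $\PD\in\E$ and $y\in\Loc(\PD)$, and put $C=C_y(\PD)$. Choose an affine
open neighborhood $U\subset\Loc(\PD)$ of $y$ and an \'etale morphism
$z\colon U\to\bA^1$, such that $y$ is the only zero of $z$ and
$\PD_{y'}=\sigma$ for $y'\in U\setminus\{y\}$.

For a cone $\tau\subset C$, let $X_\tau$ be the affine toric variety whose
algebra is spanned by the monomials $z^j\chi^m$ with $(m,j)\in\tau^\vee$.
The function $z$ is one of these monomials, and we put
\[
W_\tau=U\times_{\bA^1}X_\tau .
\]
The projection $W_\tau\to X_\tau$ is \'etale. By flatness, $k[W_\tau]$ is
the subring of $k(Y)[M]$ generated by $k[U]$ and $k[X_\tau]$. It contains
$A(\PD)$: if $f\chi^m\in A(\PD)$ and $j=\ord_yf$, then $(m,j)\in C^\vee$ and
$fz^{-j}\in k[U]$. We obtain birational morphisms
\[
W_\tau\longrightarrow W_C\longrightarrow X(\PD)\subset X .
\]
If $F$ is a face of $\tau$, then $W_F$ is open in $W_\tau$.

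\begin{lemma}\label{lemm:center}
Let $F$ be a face of $\tau$ and $\nu$ a lattice point in the relative
interior of $F$. The center of $\nu$ on $W_\tau$ is the unique point above
the generic point of the orbit $O(F)\subset X_\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:val}, $\nu$ is nonnegative on $k[W_\tau]$ and restricts on
$X_\tau$ to the toric valuation defined by the same lattice point. So its
center lies above the generic point of $O(F)$. Let $\kappa$ be the function
field of $O(F)$. Either $z=0$ in $\kappa$, or $\kappa$ is purely
transcendental over $k(z)$. In both cases $k[U]\otimes_{k[z]}\kappa$ is a
field, which gives uniqueness.
\end{proof}

\begin{lemma}\label{lemm:open}
Assume \eqref{H}. The morphism $\pi\colon W_C\to X$ restricts to an open
immersion on $\pi^{-1}(X^{\sm})$.
\end{lemma}

\begin{proof}
The rational map $p\colon X(\PD)\dashrightarrow Y$ is defined on
$X(\PD)^{\sm}$. This is clear if $\Loc(\PD)$ is affine. Otherwise $Y$ has
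positive genus and embeds in its Jacobian, and by Weil's theorem a rational
map from a smooth variety to an abelian variety is a morphism
\cite[Theorem 3.1]{Mil}. Let $\Omega\subset X(\PD)^{\sm}$ be the preimage of
$U$. Since $p\circ\pi$ is the projection to $U$, we have
$\pi^{-1}(X^{\sm})=\pi^{-1}(\Omega)$. It suffices to show that the rational
map $\pi^{-1}$ is defined on $\Omega$. The elements of $k[U]$ are regular on
$\Omega$, so we only have to consider $h=z^j\chi^m$ with $(m,j)\in C^\vee$.

The divisor of $h$ on $X(\PD)$ is $\TT$-stable. Let $E$ be a $\TT$-stable
prime divisor meeting $\Omega$. Since $\ord_E$ is nonnegative on $k[U]$ and
on $A(\PD)$, we can write $\ord_E=[y',a,b]$ with $y'\in U$ and
$(a,b)\in C_{y'}(\PD)$. If $y'=y$, then $\ord_Eh\geq0$ by duality. If
$y'\neq y$, then $a\in\sigma$ and $\ord_Eh=\acc{m}{a}\geq0$. So $h$ has no
pole on $\Omega$, and is regular there.
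\end{proof}

\section{Resolutions and essential valuations}\label{sec:res}

\subsection{From a smooth chart to a resolution}

\begin{lemma}\label{lemm:completion}
Let $\pi\colon W\to X$ be a birational morphism of varieties, with $W$
smooth, which restricts to an open immersion on $\pi^{-1}(X^{\sm})$. Then
$W$ is isomorphic over $X$ to an open subset of a resolution of $X$.
\end{lemma}

\begin{proof}
Glue $W$ and $X^{\sm}$ along $\pi^{-1}(X^{\sm})$. The result $Z_0$ is
smooth. It is separated over $X$, because the overlap is the whole of
$W\times_XX^{\sm}$. By Nagata's theorem, a separated morphism of finite type
between noetherian schemes is an open immersion followed by a proper
morphism \cite[Theorem 4.1]{Con}. So $Z_0$ is a dense open subset of a
variety $Z_1$ proper over $X$. Over $X^{\sm}$, the morphism $Z_1\to X$ has a
section with dense image, hence is an isomorphism. Any resolution of $Z_1$
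is then a resolution of $X$ containing $Z_0$.
\end{proof}

\subsection{A smooth cone around a non-minimal vector}
In the next lemma, $S$ plays the role of the set of valuations with
singular center.

\begin{lemma}\label{lemm:cone}
Let $\Lambda$ be a lattice, $C\subset\Lambda_\bQ$ a strictly convex cone, and
$S$ a set of nonzero lattice points of $C$ with the following property.
\begin{itemize}
\item[$(*)$] If a lattice point of $C$ is not in $S$, then the smallest face
of $C$ containing it is smooth and disjoint from $S$.
\end{itemize}
Let $\nu\in\Lambda$ be primitive, and suppose that
$\nu-\mu\in C\setminus\{0\}$ for some $\mu\in S$. Then $\nu$ lies in the
relative interior of a smooth cone $\tau\subset C$ of dimension at least
two, such that some primitive generator of $\tau$ is in $S$, and those which
are not in $S$ generate a face of $C$ disjoint from $S$.
\end{lemma}

\begin{proof}
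Consider the expressions $\nu=\lambda_0e_0+\dots+\lambda_re_r$, with
linearly independent $e_i\in C\cap\Lambda$ and rational $\lambda_i>0$, such
that:
\begin{itemize}
\item[(a)] $e_0\in S$, $e_0\neq\nu$ and $\lambda_0\geq1$;
\item[(b)] the $e_i$ which are not in $S$ are the primitive generators of a
smooth face of $C$ disjoint from $S$ (possibly the face $\{0\}$).
\end{itemize}

Such an expression exists. Put $e_0=\mu$, and subtract from $\nu$ the
largest multiple $\lambda_0e_0$ which leaves a remainder in $C$. Then
$\lambda_0\geq1$, and the remainder is in the relative interior of a face
not containing $e_0$. If this face contains a point $e_1$ of $S$, subtract
from the remainder the largest possible multiple of $e_1$, which is
positive, and continue. The faces decrease strictly, so we reach one which
is disjoint from $S$. It is smooth by $(*)$, and we expand the last
remainder in its primitive generators. The vectors obtained are
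independent, since each vector chosen in $S$ lies outside the linear span
of a face containing all the later ones.

Now choose an expression for which the multiplicity
\[
d=\Bigl[\Lambda\cap\textstyle\sum_i\bQ e_i:\sum_i\bZ e_i\Bigr]
\]
is minimal. Recall that $d$ is the number of lattice points $\sum c_ie_i$
with $0\leq c_i<1$. Suppose that $d>1$. Then there is a nonzero lattice
point
\[
w=\sum_i c_ie_i\qquad\text{with}\quad 0\leq c_i<1
\quad\text{and}\quad c_i\leq\lambda_i .
\]
Indeed, if all the $\lambda_i$ are integers, the last condition is
automatic; otherwise take for $c_i$ the fractional part of $\lambda_i$. We
have $w\neq\nu$, because $c_0<1\leq\lambda_0$.

Moreover $w\in S$. If not, the smallest face of $C$ containing $w$ would be
disjoint from $S$. This face contains every $e_i$ with $c_i>0$. By (b),
these $e_i$ would be part of a basis of $\Lambda$, and the $c_i$ would be
integers, which is absurd.

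Let $\lambda\geq1$ be the minimum of $\lambda_i/c_i$ over the indices with
$c_i>0$, and let it be attained at $i=j$. Then
\[
\nu=\lambda w+\sum_{i\neq j}(\lambda_i-\lambda c_i)\,e_i .
\]
After the zero terms are deleted, this expression satisfies (a) and (b),
with $w$ as its first vector. Replacing $e_j$ by $w$ multiplies the
multiplicity by $c_j<1$, and deleting vectors does not increase it. This
contradicts minimality.

Hence $d=1$, and the $e_i$ are the primitive generators of a smooth cone
$\tau$. Finally $r\geq1$, because $\nu$ is primitive and $\nu\neq e_0$.
\end{proof}

\subsection{Minimality of essential valuations}

\begin{proposition}\label{prop:ess}
Let $X=X(\E)$ satisfy \eqref{H}. Let $\PD\in\E$ and $y\in Y$, and let
$\mu\neq\nu$ be lattice points of $C=C_y(\PD)$ with $\nu-\mu\in C$. If the
center of $\mu$ lies in $X^{\sing}$, then $\nu$ is not essential.
\end{proposition}

\begin{proof}
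We may assume that $\nu$ is primitive, since essential valuations have
value group $\bZ$. We may also assume that $y\in\Loc(\PD)$, since otherwise
$C=\sigma\times\{0\}$ is contained in all the Cayley cones of $\PD$. We use
the charts of Subsection \ref{subsec:charts}.

Let $S$ be the set of lattice points of $C$ whose center on $X$ lies in
$X^{\sing}$. It does not contain $0$. To check $(*)$, let $w\notin S$ be a
lattice point in the relative interior of a face $F$ of $C$. By Lemma
\ref{lemm:open}, $W_C$ is smooth at the center of $w$. By Lemma
\ref{lemm:center}, $X_C$ is then smooth along $O(F)$, so $F$ is smooth. If
$e\in F\cap\Lambda$, then $nw-e\in C$ for large $n$. So every homogeneous
$h\in A(\PD)$ with $e(h)>0$ has $w(h)>0$. Thus the center of $e$ on $X$
specializes to that of $w$, and $e\notin S$.

Let $\tau$ be the cone given by Lemma \ref{lemm:cone}. Let $e_0,\dots,e_r$ be
its primitive generators, with $e_0\in S$, and let $F$ now be the common
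face of $\tau$ and $C$ generated by the $e_i\notin S$. The variety $W_\tau$
is smooth. Let $E_i\subset W_\tau$ be the preimage of the toric divisor of
$X_\tau$ attached to $e_i$. By Lemma \ref{lemm:center} and \'etaleness,
$E_i$ is a prime divisor whose generic point is the center of $e_i$. So
$E_i$ maps into $X^{\sing}$ when $e_i\in S$. The preimage of $X^{\sm}$ in
$W_\tau$ is therefore contained in
\[
W_\tau\setminus\bigcup_{e_i\in S}E_i=W_F ,
\]
which is an open subset of $W_C$. By Lemmas \ref{lemm:open} and
\ref{lemm:completion}, $W_\tau$ is open in a resolution of $X$. On this
resolution, the center of $\nu$ has codimension $\dim\tau\geq2$ and lies on
the exceptional divisor $E_0$. Hence $\nu$ is not essential.
\end{proof}

\section{The Nash order in complexity one}\label{sec:order}

\subsection{The hypercombinatorial order}

\begin{definition}[{\cite[\S 5.1]{BLM}}]
Let $X=X(\E)$, and let $\nu_1,\nu_2\in\DV(X)$ be equivariant. One writes
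$\nu_1\leqE\nu_2$ if there are $\PD\in\E$ and $y\in Y$ such that $C_y(\PD)$
contains $\nu_1$, $\nu_2$ and $\nu_2-\nu_1$.
\end{definition}

\begin{proposition}\label{prop:deform}
If $\nu_1\leqE\nu_2$, then $\nu_1\leqmds\nu_2$.
\end{proposition}

\begin{proof}
Take $\PD$ and $y$ as in the definition, and write $\nu_2-\nu_1=(a,b)$. Let
$\alpha$ be a fat arc of order $\nu_2$, viewed as an embedding
$\alpha^*\colon k(X)\to K((t))$. We must show that $\alpha\in\mds_X(\nu_1)$.
The idea is to move $\nu_2(h)-\nu_1(h)$ of the zeros of each homogeneous
function $h$ from $t=0$ to $t=-s$.

Put $u=(t+s)/t$. We define a $k$-algebra morphism
$\gamma\colon k(Y)[M]\to\Frac K\dbr{s,t}$. On characters, set
$\gamma(\chi^m)=u^{\acc{m}{a}}\alpha^*(\chi^m)$. If $b=0$, set
$\gamma=\alpha^*$ on $k(Y)$. If $b>0$, let $z$ be a uniformizer at $y$. Then
$\alpha^*(z)$ has order at least $b$, and $\alpha^*$ acts on
$k(Y)\subset k((z))$ by substituting $\alpha^*(z)$ for $z$. We let $\gamma$
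substitute $u^b\alpha^*(z)$ instead. This is a nonzero element of the
maximal ideal of $K\dbr{s,t}$, congruent to $\alpha^*(z)$ modulo $s$.

In both cases, every homogeneous $h$ satisfies
\[
\gamma(h)=u^{\nu_2(h)-\nu_1(h)}\,\alpha^*(h)\,\varepsilon_h
\qquad\text{with}\quad\varepsilon_h\in1+sK\dbr{s,t},
\]
since this holds for characters, for a uniformizer at $y$, and for units of
$\cO_{Y,y}$. Consequently
\[
\gamma(h)=t^{\nu_1(h)}(t+s)^{\nu_2(h)-\nu_1(h)}\cdot
(\text{a unit of }K\dbr{s,t}).
\]
If $h\in A(\PD)$, both exponents are nonnegative by Lemma
\ref{lemm:cayley}. So $\gamma(h)$ lies in $K\dbr{s}\dbr{t}$, has order
$\nu_1(h)$ in $t$, and reduces to $\alpha^*(h)$ at $s=0$.

To prevent cancellation between homogeneous components, we translate by the
generic point of $\TT$. Let $R=K\dbr{s}[M]$, with monomials written $\xi^m$.
The morphism
\[
A(\PD)\longrightarrow R\dbr{t},\qquad
\sum_m f_m\chi^m\longmapsto\sum_m\gamma(f_m\chi^m)\,\xi^m
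\]
defines a map from the irreducible scheme $\Spec R$ to $\arc(X)$. The point
$s=0$, $\xi=1$ is sent to $\alpha$. Since the $\xi^m$ are linearly
independent over $K\dbr{s}$, formula \eqref{eq:val} shows that the generic
point is sent to a fat arc of order $\nu_1$.
\end{proof}

\subsection{Semicontinuity along a curve of positive genus}
The order of a regular function cannot drop when an arc specializes. We
show that this remains true for a rational function of positive order,
provided that it comes from a curve of positive genus. No group action is
involved.

\begin{proposition}\label{prop:semicont}
Let $X$ be an affine variety and $Y$ a smooth projective curve of positive
genus, with an inclusion of $k$-algebras $k(Y)\subset k(X)$. Let $\alpha$
and $\beta$ be fat arcs on $X$ such that $\beta$ is a specialization of
$\alpha$. If $f\in k(Y)^\times$ and $\ord_\alpha f>0$, then
$\ord_\beta f\geq\ord_\alpha f$.
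\end{proposition}

\begin{proof}
Put $n=\ord_\alpha f$, and suppose that $\ord_\beta f<n$.

\emph{Step 1: reduction to a valuation ring of rank one.}
Choose a valuation ring $(V,\mfm)$ of the residue field of $\alpha$ which
dominates the local ring of $\overline{\{\alpha\}}$ at $\beta$. We get a
morphism $k[X]\to V\dbr{t}$, and so an arc $\alpha_\mfp$ for each prime
$\mfp$ of $V$, with $\alpha_{(0)}=\alpha$ and $\alpha_\mfm=\beta$. All these
arcs are fat, because $\beta$ is.

Write $f=f_1/f_2$ with $f_i\in k[X]$. Let $P\subset V$ be the finite set
formed by the coefficients of the image of $f_i$ in degrees at most
$\ord_\beta f_i$, for $i=1,2$. The order of $f$ along $\alpha_\mfp$ depends
only on $P\cap\mfp$. The primes of $V$ are totally ordered, so the sets
$P\cap\mfp$ form a finite chain. This chain has two consecutive members
$I\subsetneq J$ for which the order of $f$ is respectively $\geq n$ and
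$<n$. Pick $c\in J\setminus I$. Let $\mfp$ be the largest prime not
containing $c$, and $\mfq$ the smallest prime containing $c$. Then
$P\cap\mfp=I$ and $P\cap\mfq=J$, and the valuation ring $(V/\mfp)_\mfq$ has
rank one. Replace $V$ by the valuation ring of a completed algebraic closure
of the fraction field of $(V/\mfp)_\mfq$.

We may thus assume that $V$ is complete of rank one, that $L=\Frac V$ is
algebraically closed, and that we have a morphism $k[X]\to V\dbr{t}$ which
is injective modulo $\mfm$, such that $f$ has order $\geq n$ over $L$ and
order $<n$ over $V/\mfm$. We shall reach a contradiction by showing that
$f\in V\dbr{t}$.

\emph{Step 2: regular forms pull back to $V\dbr{t}\,dt$.}
Let $B\subset L((t))$ be the ring of fractions $h_1/h_2$, where
$h_i\in V\dbr{t}$ and $h_2$ is nonzero modulo $\mfm$. It contains $k(X)$ and
is stable under $d/dt$. By Weierstrass preparation, such an $h_2$ is a unit
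of $V\dbr{t}$ times a product of factors $t-x$ with $x\in\mfm$.
(As $V$ is not noetherian, we recall the argument. For some $d\geq0$ and
some nonzero $\varpi\in\mfm$, the series $h_2$ is $t^d$ times a unit modulo
$\varpi$. Successive $\varpi$-adic approximation gives $t^d=qh_2+r$ with
$q\in V\dbr{t}$ and $r\in V[t]$ of degree $<d$. Reducing modulo $\mfm$ shows
that $q$ is a unit and that $r\in\mfm[t]$. So the roots of $t^d-r$ lie in
$\mfm$.)

Let $\omega$ be a regular $1$-form on $Y$, and write its pullback under
$k(Y)\to B$ as $\rho\,dt$, with $\rho\in B$. For $x\in\mfm$, Taylor expansion
identifies $V\dbr{t}$ with $V\dbr{t-x}$ and embeds $B$ in $L((t-x))$,
compatibly with $d/dt$. Since $Y$ is complete, the valuation ring
$\cO=k(Y)\cap L\dbr{t-x}$ is the local ring of a point of $Y$, closed or
generic. So $\omega=g_1\,dg_2$ with $g_1,g_2\in\cO$, and $\rho=g_1g_2'$ has
no pole at $x$.

Now write $\rho=h/\prod_i(t-x_i)$, with $h\in V\dbr{t}$, $x_i\in\mfm$, and as
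few factors as possible. If there were a factor $t-x_1$, then $h$ would
vanish at $x_1$, and we could cancel it in $V\dbr{t}=V\dbr{t-x_1}$. Hence
$\rho\in V\dbr{t}$.

\emph{Step 3: integration.}
Since $f$ has positive order over $L$, the ring $k(Y)\cap L\dbr{t}$ is
$\cO_{Y,y}$ for a closed point $y$, and it contains $f$. Since the genus is
positive, the canonical system of $Y$ has no base point, so we can choose
$\omega$ not vanishing at $y$. For each $g\in\cO_{Y,y}$ there is then
$\tilde g\in\cO_{Y,y}$ with $dg=\tilde g\,\omega$, so that
$g'=\tilde g\rho$ in $L\dbr{t}$. Denoting the coefficient of $t^j$ by a
subscript $j$, we get
\[
g_0=g(y)\in k,\qquad
(j+1)\,g_{j+1}=\sum_{i=0}^{j}\tilde g_i\,\rho_{j-i}.
\]
As $\bQ\subset k\subset V$, induction on $j$, for all $g\in\cO_{Y,y}$ at
once, shows that $g_j\in V$. In particular $f\in t^nV\dbr{t}$. So $f$ has
order $\geq n$ over $V/\mfm$, a contradiction.
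\end{proof}

\subsection{The generalized Nash problem}

\begin{proof}[Proof of Theorem \ref{theo:order}]
One implication is Proposition \ref{prop:deform}. Conversely, assume that
$\nu_1\leqmds\nu_2$. By (A), there are fat arcs $\alpha$ and $\beta$, of
orders $\nu_1$ and $\nu_2$, such that $\beta$ is a specialization of
$\alpha$. Choose $\PD\in\E$ such that the open set $\arc(X(\PD))$ contains
$\beta$. It then contains $\alpha$. For $h\in A(\PD)$, vanishing to order at
least $\nu_1(h)$ is a closed condition on arcs of $X(\PD)$. Hence
\begin{equation}\label{eq:pointwise}
0\leq\nu_1(h)\leq\nu_2(h)\qquad\text{for all }h\in A(\PD).
\end{equation}

We claim that $\nu_i=[y,a_i,b_i]$, with the same point $y$ and with
$b_1\leq b_2$. Write $\nu_1=[y,a_1,b_1]$. If $b_1=0$, then $\nu_1$ lies on
every page and the claim is clear. Suppose that $b_1>0$, so that
$y\in\Loc(\PD)$ by Lemma \ref{lemm:cayley}. Let $U$ be an affine open
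neighborhood of $y$, equal to $\Loc(\PD)$ if the latter is affine, and let
$\mathfrak n\subset k[U]$ be the ideal of $y$. Then
\[
\nu_2(f)\geq\nu_1(f)>0\qquad\text{for all nonzero }f\in\mathfrak n .
\]
This follows from \eqref{eq:pointwise} if $\Loc(\PD)$ is affine, and from
\eqref{H} and Proposition \ref{prop:semicont} otherwise. As
$k[U]=k+\mathfrak n$, the restriction of $\nu_2$ to $k(Y)$ is centered at
$y$, so $\nu_2=[y,a_2,b_2]$. Taking $f$ with a simple zero at $y$ gives
$b_2\geq b_1$, which proves the claim.

Thus $\nu_2-\nu_1=[y,a_2-a_1,b_2-b_1]$ is again a valuation on the page of
$y$. By \eqref{eq:pointwise}, the valuations $\nu_1$, $\nu_2$ and
$\nu_2-\nu_1$ are nonnegative on the homogeneous elements of $A(\PD)$. By
Lemma \ref{lemm:cayley}, they lie in $C_y(\PD)$.
\end{proof}

\subsection{The classical Nash problem}

\begin{proof}[Proof of Theorem \ref{theo:nash}]
Let $\nu$ be essential. By (B), there is a Nash valuation $\mu\leqmds\nu$,
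and $\mu$ is essential as well. Both are equivariant by Lemma
\ref{lemm:invariant}, so $\mu\leqE\nu$ by Theorem \ref{theo:order}. Since
the center of $\mu$ lies in $X^{\sing}$, Proposition \ref{prop:ess} forces
$\nu=\mu$.
\end{proof}

\begin{remark}
As in \cite{BLM}, the conclusion extends to \emph{divisorially essential}
valuations, which are defined by testing only divisorial resolutions. The
proof of Lemma \ref{lemm:invariant} applies to them, so it is enough to make
the resolution in Proposition \ref{prop:ess} divisorial.

Let $F$ be the face generated by the $e_i\notin S$ in that proof, and let
$w$ be a lattice point in its relative interior. Since $w\notin S$, the
ideal of $X(\PD)^{\sing}$ contains a homogeneous $h=f\chi^m$ with $w(h)=0$.
Shrink $U$ so that $f$ is $z^j$ times a unit of $k[U]$; this affects neither
$S$ nor $\tau$. The linear form $(m,j)\in C^\vee$ vanishes on $F$, so $h$ is
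invertible on $W_F$, and $W_F$ maps into $X^{\sm}$. The preimage of
$X^{\sing}$ in $W_\tau$ is therefore exactly the divisor
$\bigcup_{e_i\in S}E_i$. In the proof of Lemma \ref{lemm:completion}, blow up
the reduced preimage of $X^{\sing}$ in $Z_1$ before resolving. This leaves
$Z_0$ unchanged and produces a divisorial resolution.
\end{remark}

\end{document}
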